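\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Solitary waves in time-dependent potentials:\\ a proof without modulation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Abou Salem's theorem on the motion of solitary waves of the nonlinear Schr\"odinger equation in a potential $V(t,hx)$, up to times of order $|\log h|/h$. The soliton parameters are defined by explicit formulas, the velocity being fixed by the total momentum. In the frame where the momentum vanishes, the distance to the soliton orbit obeys a closed scalar Gronwall inequality. The position and the phase then follow from one integration each. No skew-orthogonal decomposition, system of modulation equations or iteration in time is needed. Three of the four effective equations hold exactly, and the error in the fourth is $O(h^2)$.
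\end{abstract}

\section{Introduction}

\subsection{Heuristics and earlier results}

A soliton of the nonlinear Schr\"odinger equation, placed in a potential $V(t,hx)$ with $h\ll1$, should move like a Newtonian particle. Abou Salem \cite{AS} proved this for a general class of nonlinearities, up to times of order $|\log h|/h$, with no smallness condition on $\partial_tV$. Our purpose is to give a simpler proof of his theorem.

Quantitative results of this kind have been obtained by two methods, both built on Weinstein's Lyapunov functional \cite{We1,We2}. The first is that of Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}; see also \cite{FTY}. It is the method of \cite{AS}, and it was sharpened for static potentials in \cite{HZ,DV}. The implicit function theorem selects $2N+2$ parameters for which the fluctuation is skew-orthogonal to the soliton manifold. One derives a system of modulation equations, estimates it jointly with the fluctuation, and reaches logarithmic times by iterating over intervals of length $1/h$. The second method is due to Bronski and Jerrard \cite{BJ} and Keraani \cite{Ke}; see \cite{AC} for a recent account. It compares the solution with the classical trajectory through coupled estimates on the defects of momentum, position and energy. These papers treat static potentials and times of order $1/h$, and they leave the phase undetermined.

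We start from the fact that a uniform force accelerates a body without changing its internal energy. In the frame where the \emph{total} momentum of the field is zero, only the variation of the force does work. Let $d$ be the distance, in this frame, from the solution to the set of translates and phase rotations of one fixed profile. The internal energy controls $d^2$, and it changes at the rate $O(h^2d+hd^2)$, \emph{wherever the soliton is and whatever its phase}. So $d$ can be estimated first, on its own. After that the continuity equation gives the position, and one scalar product gives the phase. Neither of these estimates feeds back into an earlier one.

Several ingredients are borrowed. The formula for the rate of change of the Lyapunov functional in a moving frame, and the test function $\partial_\mu\eta_\mu$ for the phase, appear in \cite{FGJS,AS}. Working with the distance to the orbit and a truncated first moment is the approach of \cite{BJ,Ke}. Conservation of mass is used to eliminate the frequency in \cite{HZ}, and the soliton is tracked by the barycenter of the whole field in \cite{BGM}. What we add is the observation that an explicit choice of the parameters decouples all the estimates.

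We use no lemma of \cite{AS}. The proof of the main theorem quotes two results, both of which are also quoted there: the Strichartz estimates, and the coercivity of the Hessian at the free soliton.

\subsection{Notation}

We regard $H^1=H^1(\bbR^N,{\mathbb C})$ as a real Hilbert space. We write $\|\cdot\|_p$ for the $L^p$ norm, and $\langle u,u'\rangle=\Re\int u\,\overline{u'}$ for the $L^2$ product and for the pairing of $H^{-1}$ with $H^1$. The current and the momentum of $u$ are
\[
J(u)=\Im(\bar u\nabla u),\qquad P(u)=\int J(u)=\langle iu,\nabla u\rangle .
\]
For $a,v\in\bbR^N$ and $\gamma\in\bbR$ we set
\[
(T_{av\gamma}u)(x)=e^{i(\frac12v\cdot(x-a)+\gamma)}u(x-a).
\]

\subsection{Description of the problem}

We consider the initial value problem
\begin{equation}\label{eq:NLS}
i\partial_t\psi=(-\Delta+V_h)\psi-f(\psi),\qquad \psi(0)=\psi_0,\qquad V_h(t,x)=V(t,hx).
\end{equation}
The solitary waves are the functions $T_{av\gamma}\eta_\mu$, where $\eta_\mu$ is a positive radial solution of
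\begin{equation}\label{eq:profile}
(-\Delta+\mu)\eta_\mu=f(\eta_\mu).
\end{equation}
The initial datum is close to one of them:
\begin{equation}\label{eq:data}
\big\|e^{-\frac i2v_0\cdot x}(\psi_0-T_{a_0v_0\gamma_0}\eta_{\mu_0})\big\|_{H^1}<h .
\end{equation}
We want to write
\begin{equation}\label{eq:decomp}
\psi(t)=T_{av\gamma}(\eta_\mu+w(t)),
\end{equation}
where $w$ is small and the parameters obey
\begin{equation}\label{eq:ODE}
\begin{aligned}
\partial_ta&=v, &\qquad \partial_tv&=-2\nabla V_h(t,a)+O(h^2),\\
\partial_t\mu&=0, &\partial_t\gamma&=\mu-V_h(t,a)+\tfrac14|v|^2 .
\end{aligned}
\end{equation}
For power nonlinearities the result reads as follows; compare \cite[Theorem 1]{AS}.

\begin{theorem}\label{th:power}
Let $f(\psi)=\lambda|\psi|^s\psi$ with $\lambda>0$ and $0<s<4/N$, let $V$ satisfy (A2) below, and let $I_0\subset(0,\infty)$ be compact. There is $c>0$ such that, if $h$ is small and (\ref{eq:data}) holds with $\mu_0\in I_0$, then (\ref{eq:decomp}) and (\ref{eq:ODE}) hold for $0\le t\le c|\log h|/h$, with $\|w\|_{H^1}=O(h^{3/4})$.
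\end{theorem}

The general theorem is stated in Section \ref{sec:main}. Sections \ref{sec:WP} and \ref{sec:soliton} and the Appendix contain standard background. The proof is in Section \ref{sec:proof}. Section \ref{sec:compl} deduces Theorem \ref{th:power} and comments on the assumption on $V$.

\section{Main result}\label{sec:main}

\subsection{The model}

We work under the assumptions of \cite{AS}, made precise as explained in Remark \ref{rm:assumptions}.

\begin{itemize}
\item[(A1)] \emph{Nonlinearity.} We have $f(0)=0$ and $f=f_1+\dots+f_n$, where $f_j=F_j'$, $F_j\in C^3(H^1,\bbR)$, and $\Im (f_j(u)\bar u)=0$ almost everywhere. There are $r_j\in[2,\frac{2N}{N-2})$ ($r_j\in[2,\infty]$ if $N=1$) such that
\[
\|f_j(u)-f_j(\tilde u)\|_{r_j'}\le C_R\|u-\tilde u\|_{r_j}\quad\text{if }\|u\|_{H^1},\|\tilde u\|_{H^1}\le R .
\]
The second and third derivatives of $F=\sum F_j$ are bounded on bounded sets. For every $R$ there is $\epsilon_R>0$ such that $F(u)\le\frac{1-\epsilon_R}2\|u\|_{H^1}^2+C_R$ if $\|u\|_2\le R$.

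\item[(A2)] \emph{Potential.} $V\in C^1(\bbR,C^2(\bbR^N))$ is real, and $V$, $\partial_tV$, $\nabla V$, $\nabla^2V$ are bounded on $\bbR\times\bbR^N$.

\item[(A3)] \emph{Symmetries.} $F$ is invariant under all $T_{av\gamma}$, under rotations and under complex conjugation.

\item[(A4)] \emph{Solitary waves.} For $\mu$ in an open interval $I$, equation (\ref{eq:profile}) has a positive radial $C^2$ solution $\eta_\mu$, differentiable in $\mu$ with values in $H^1$. The functions $|x|^3\eta_\mu$, $|x|^2\nabla\eta_\mu$ and $|x|^2\partial_\mu\eta_\mu$ belong to $L^2$.

\item[(A5)] \emph{Orbital stability.} $\partial_\mu\|\eta_\mu\|_2^2>0$ on $I$.

\item[(A6)] \emph{Null space.} The kernel of $-\Delta+\mu-f'(\eta_\mu):H^1\to H^{-1}$ is spanned by $i\eta_\mu,\partial_1\eta_\mu,\dots,\partial_N\eta_\mu$.
\end{itemize}

\begin{remark}\label{rm:assumptions}
The uniform bound on $\nabla^2V$ is not displayed in \cite{AS}, but the proof there uses it to bound the Taylor remainder of $V_h$ by $O(h^2|x|^2)$. The theorem is false if this bound is dropped; see Subsection \ref{sec:example}. Given this bound, the condition $V,\nabla V\in L^\infty(\bbR,L^\infty+L^p)$ of \cite{AS} is equivalent to the boundedness of $V$ and $\nabla V$, as one sees by averaging over unit balls.

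Both \cite[Section 4.1]{AS} and \cite[Section 3]{FGJS} take (A5) to entail that $\eta_\mu$ is a local minimizer of the free energy at fixed $L^2$ norm. We understand (A5) in the same way. This matters only for Proposition \ref{pr:coercive}.
\end{remark}

\subsection{Statement of the main result}

\begin{theorem}\label{th:main}
Assume (A1)--(A6) and let $\mu_0\in I$. There are positive constants $h_0$, $K$ and $C$ with the following property. Let $0<h<h_0$, and let $\psi_0\in H^1$ satisfy (\ref{eq:data}). Then, for $0\le t\le|\log h|/(4Kh)$, the solution of (\ref{eq:NLS}) has the form (\ref{eq:decomp}), with $C^1$ parameters that start within $O(h)$ of $(a_0,v_0,\gamma_0,\mu_0)$ and satisfy (\ref{eq:ODE}), and with
\begin{equation}\label{eq:w}
\|w(t)\|_{H^1}\le Che^{2Kht}.
\end{equation}
In particular, for every $\epsilon\in(0,1)$,
\[
\|w(t)\|_{H^1}\le Ch^{1-\epsilon/2}\qquad\text{for }\ 0\le t\le\frac{\epsilon|\log h|}{4Kh}.
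\]
The constants do not depend on $\epsilon,a_0,v_0,\gamma_0$, and they depend on $V$ only through $\|\nabla V\|_\infty$ and $\|\nabla^2V\|_\infty$.
\end{theorem}

This contains \cite[Theorem 2]{AS}, which has the same time scale and the same bound on $w$, and allows an error $O(h^{2-\epsilon})$ in each equation of (\ref{eq:ODE}). (The subscript of $V_h$ is suppressed in the equations there.)

\section{Well-posedness and balance laws}\label{sec:WP}

Let $H(u)=\frac12\|\nabla u\|_2^2-F(u)$ be the free energy. The next proposition is known; see \cite[Section 3 and Appendix]{AS}. We include a proof, by Kato's method \cite{Ka}, to keep the paper self-contained. It does not use the bound on $\nabla^2V$.

\begin{proposition}\label{pr:WP}
For every $\psi_0\in H^1$, problem (\ref{eq:NLS}) has a unique solution $\psi\in C([0,\infty),H^1)\cap C^1([0,\infty),H^{-1})$. It satisfies
\begin{align}
\partial_t\int g|\psi|^2&=\int\partial_tg\,|\psi|^2+2\int\nabla g\cdot J(\psi),\label{eq:mass}\\
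\partial_tP(\psi)&=-\int\nabla V_h\,|\psi|^2,\label{eq:mom}\\
\partial_t\Big(H(\psi)+\frac12\int V_h|\psi|^2\Big)&=\frac12\int\partial_tV_h\,|\psi|^2,\label{eq:energy}
\end{align}
where $g(t,x)$ is any real $C^1$ function that is bounded together with its first derivatives.
\end{proposition}

\begin{proof}
Put $r_0=2$ and $2/q_j=N(1/2-1/r_j)$, so that $q_j>2$ for $0\le j\le n$. For a time interval $\Lambda=[t_0,t_1]$, let $S=S(\Lambda)=C(\Lambda,L^2)\cap\bigcap_jL^{q_j}(\Lambda,L^{r_j})$. The Strichartz estimates \cite[Theorem 2.3.3]{Ca} state that, for $0\le j\le n$ and with $C$ independent of $\Lambda$,
\[
\|e^{i(t-t_0)\Delta}\phi\|_S\le C\|\phi\|_2,\qquad
\Big\|\int_{t_0}^te^{i(t-t')\Delta}\Phi(t')\,dt'\Big\|_S\le C\|\Phi\|_{L^{q_j'}(\Lambda,L^{r_j'})}.
\]
Let $W,\tilde W$ be space-time translates of $V_h$, and let
\[
D_W(u)=-i\int_{t_0}^te^{i(t-t')\Delta}(Wu-f(u))\,dt'.
\]
Suppose that $|\Lambda|\le1$ and that $u,\tilde u\in S$ are bounded by $R$ in $H^1$. With $\beta=\min_j(1-2/q_j)>0$, (A1) and H\"older's inequality in time give
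\begin{equation}\label{eq:Duhamel}
\|D_W(u)-D_{\tilde W}(\tilde u)\|_S\le C_R|\Lambda|^\beta\big(\|u-\tilde u\|_S+\|W-\tilde W\|_\infty\big).
\end{equation}

The norm $\|u\|_{S^1}=\|u\|_S+\sum_{k=1}^N\sup_{s>0}s^{-1}\|u(t,x+se_k)-u(t,x)\|_S$ dominates $\sup_t\|u\|_{H^1}$. Apply (\ref{eq:Duhamel}) with $(\tilde u,\tilde W)$ equal to $(0,W)$ and to the spatial translates of $(u,W)$. This gives
\begin{equation}\label{eq:ball}
\|D_W(u)\|_{S^1}\le C_R'|\Lambda|^\beta\qquad\text{if }\|u\|_{S^1}\le R .
\end{equation}
The ball $\{\|u\|_{S^1}\le R\}$ is closed in $S$. If $R$ is large and $|\Lambda|$ is small, in terms of $\|\phi\|_{H^1}$, then $u\mapsto e^{i(t-t_0)\Delta}\phi+D_{V_h}(u)$ maps this ball to itself and is a contraction for the norm of $S$. Let $\psi$ be the fixed point. By (\ref{eq:ball}) on subintervals, $\|\psi(t)-e^{i(t-t')\Delta}\psi(t')\|_{H^1}\le C|t-t'|^\beta$. So $\psi$ is continuous in $H^1$, and hence $C^1$ in $H^{-1}$.

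Next, let $\psi,\tilde\psi\in C([0,T],H^1)$ be solutions with potentials $W,\tilde W$. Using (\ref{eq:Duhamel}) on finitely many short intervals, we find
\begin{equation}\label{eq:stab}
\|\psi-\tilde\psi\|_{S([0,T])}\le C\big(\|\psi(0)-\tilde\psi(0)\|_2+\|W-\tilde W\|_\infty\big),
\end{equation}
where $C$ depends on $T$ and on the $H^1$ bounds of the solutions. This proves uniqueness. In the Appendix we deduce (\ref{eq:mass})--(\ref{eq:energy}) on the interval of existence. Taking $g=1$ shows that $\|\psi\|_2$ is constant. Then (\ref{eq:energy}) and (A1) give $\|\psi(t)\|_{H^1}^2\le C(1+t)$, so the solution is global.
\end{proof}

\section{Properties of the solitary wave}\label{sec:soliton}

All our estimates are made at the single frequency $\mu_0$. Put
\begin{gather*}
\eta=\eta_{\mu_0},\qquad \zeta=\partial_\mu\eta_\mu|_{\mu=\mu_0},\qquad \kappa=\langle\eta,\zeta\rangle,\\
\cE(u)=H(u)+\frac{\mu_0}2\|u\|_2^2,\qquad \cL=\cE''(\eta).
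\end{gather*}
By (A5), $\kappa>0$. Equation (\ref{eq:profile}) and its derivative in $\mu$ read
\begin{equation}\label{eq:Lzeta}
\cE'(\eta)=0,\qquad \cL\zeta=-\eta .
\end{equation}
Let $Z\subset H^1$ be the kernel of $\cL$, spanned by $i\eta$ and the $\partial_k\eta$. Let $X\subset H^1$ consist of the functions that are $L^2$-orthogonal to $\eta$, $i\partial_k\eta$, $i\zeta$ and $x_k\eta$ for $1\le k\le N$. We quote the following form of Weinstein's inequality \cite{We1} from \cite[Appendix D]{FGJS}, as does \cite[Section 5.2.2]{AS}.

\begin{proposition}\label{pr:coercive}
There is $\rho>0$ such that $\langle\cL\xi,\xi\rangle\ge\rho\|\xi\|_{H^1}^2$ for all $\xi\in X$.
\end{proposition}

The spaces $Z$ and $iZ$ are $L^2$-orthogonal. The matrix of products of $i\eta,\partial_k\eta$ with $i\zeta,x_k\eta$ is diagonal, with nonzero entries $\kappa$ and $-\frac12\|\eta\|_2^2$. Therefore
\begin{equation}\label{eq:split}
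\{\xi\in H^1:\ \xi\text{ is $L^2$-orthogonal to }iZ\}=X\oplus Z .
\end{equation}

\begin{remark}\label{rm:coercive}
Proposition \ref{pr:coercive} involves neither $V$ nor the time evolution. We recall the standard argument in the usual case, where $\mu_0>0$ and $f'(\eta):H^1\to H^{-1}$ is compact. Minimality gives $\langle\cL\xi,\xi\rangle\ge0$ when $\langle\xi,\eta\rangle=0$. If equality holds, then $\cL\xi$ is a multiple of $\eta$, and pairing with $\zeta$ shows that $\cL\xi=0$. So the form is strictly positive on $X\setminus\{0\}$. It is then coercive on $X$, because $\cL$ is a compact perturbation of $-\Delta+\mu_0$.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

Throughout this section $h$ is small, and constants are independent of $h$, $t$, $a_0$, $v_0$ and $\gamma_0$.

\subsection{Equations of motion in the frame of zero momentum}

Let $M=\|\psi_0\|_2^2$ and $\nu=(M-\|\eta\|_2^2)/(2\kappa)$. By (\ref{eq:data}), $\nu=O(h)$. For all $t\ge0$ we \emph{define}
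\begin{equation}\label{eq:param}
\begin{aligned}
v(t)&=\frac2MP(\psi(t)), &\qquad a(t)&=a_0+\int_0^tv\,dt',\\
\mu&=\mu_0+\nu, & \gamma(t)&=\gamma_0+\int_0^t\Big(\mu-V_h(t',a)+\frac14|v|^2\Big)dt' .
\end{aligned}
\end{equation}
These functions are $C^1$, and the three exact equations in (\ref{eq:ODE}) hold. Put
\[
u=T_{av\gamma}^{-1}\psi .
\]
We have to show that $u$ stays close to $\eta$, and to verify the equation for $v$.

\begin{lemma}\label{lm:frame}
We have $\|u\|_2^2=M$, $P(u)=0$ and $\|u(0)-\eta\|_{H^1}=O(h)$. Moreover,
\begin{align}
\partial_t\cE(u)&=-\int\nabla V_h(t,x+a)\cdot J(u),\label{eq:dE}\\
\partial_t\int g|u|^2&=2\int\nabla g\cdot J(u)\label{eq:dg}
\end{align}
for every real $g\in C^1(\bbR^N)$ with $g$ and $\nabla g$ bounded.
\end{lemma}

\begin{proof}
The first claim is conservation of mass. The second follows by integrating the identity
\begin{equation}\label{eq:boost}
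J(u)(\cdot-a)=J(\psi)-\tfrac12v|\psi|^2 .
\end{equation}
By (\ref{eq:data}), $\psi_0=T_{a_0v_0\gamma_0}(\eta+\xi_0)$ with $\|\xi_0\|_{H^1}<h$. Hence $v(0)-v_0=2P(\eta+\xi_0)/M=O(h)$. Since $u(0)=e^{\frac i2(v_0-v(0))\cdot x}(\eta+\xi_0)$ and $x\eta\in H^1$, the third claim follows.

By (A3) and the choice of $v$, we have $\cE(u)=\cE(\psi)-|P(\psi)|^2/(2M)$. Formula (\ref{eq:energy}), together with (\ref{eq:mass}) for $g=V_h$, gives $\partial_t\cE(\psi)=-\int\nabla V_h\cdot J(\psi)$. So (\ref{eq:mom}) yields
\[
\partial_t\cE(u)=-\int\nabla V_h\cdot\big(J(\psi)-\tfrac12v|\psi|^2\big),
\]
which is (\ref{eq:dE}). Finally, (\ref{eq:dg}) follows from (\ref{eq:boost}) and from (\ref{eq:mass}) applied to $g(x-a(t))$.
\end{proof}

\subsection{Control of the fluctuation}

Consider the continuous function
\[
d(t)=\inf_{\theta\in\bbR,\ y\in\bbR^N}\|u(t)-e^{i\theta}\eta(\cdot-y)\|_{H^1}.
\]
As $|y|\to\infty$, the square of the norm tends to $\|u\|_{H^1}^2+\|\eta\|_{H^1}^2$. So the infimum is attained whenever $d<\|\eta\|_{H^1}$. At each such time we pick any minimizer $(\theta,y)$ and write
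\begin{equation}\label{eq:nearest}
u(\cdot+y)=e^{i\theta}(\eta+\xi),\qquad \|\xi\|_{H^1}=d .
\end{equation}
By minimality, $\xi$ is orthogonal to $Z$ for the scalar product of $H^1$. We need neither uniqueness of $(\theta,y)$ nor any regularity in $t$.

\subsubsection{An upper bound for the current}

One estimate handles both (\ref{eq:dE}) and (\ref{eq:dg}).

\begin{lemma}\label{lm:current}
If $d<\|\eta\|_{H^1}$ and $G\in W^{1,\infty}(\bbR^N,\bbR^N)$, then
\[
\Big|\int G(hx)\cdot J(u)\,dx\Big|\le C\|G\|_{W^{1,\infty}}(h^2+d^2).
\]
\end{lemma}

\begin{proof}
Since $\int J(u)=0$, we may subtract the constant $G(hy)$ from $G$. Since $\eta$ is real, the integral then becomes
\[
\int\big(G(hx+hy)-G(hy)\big)\cdot\Im\big(\eta\nabla\xi+\bar\xi\nabla\eta+\bar\xi\nabla\xi\big)\,dx .
\]
Bound the first factor by $h|x|\|\nabla G\|_\infty$ in the two terms containing $\eta$, and by $2\|G\|_\infty$ in the last term. The result is at most $C\|G\|_{W^{1,\infty}}(hd+d^2)$.
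\end{proof}

\subsubsection{A lower bound for the energy}

\begin{lemma}\label{lm:lower}
There are constants $0<\delta<\|\eta\|_{H^1}$ and $c>0$ such that
\[
\cE(u)-\cE(\eta)\ge cd^2-Ch^2\qquad\text{whenever }d\le\delta .
\]
\end{lemma}

\begin{proof}
The identities $\|\eta+\xi\|_2^2=M$ and $P(\eta+\xi)=0$ read
\[
2\langle\xi,\eta\rangle=2\kappa\nu-\|\xi\|_2^2,\qquad 2\langle\xi,i\nabla\eta\rangle=P(\xi).
\]
So the $L^2$-projection $\xi_1$ of $\xi$ onto $iZ$ satisfies $\|\xi_1\|_{H^1}\le C(h+d^2)$. By (\ref{eq:split}) there is $\xi_2\in Z$ with $\xi-\xi_1-\xi_2\in X$. We have $\cL\xi_2=0$, and $\|\xi-\xi_2\|_{H^1}\ge d$ by orthogonality. Hence Proposition \ref{pr:coercive} gives
\[
\langle\cL(\xi-\xi_1),\xi-\xi_1\rangle\ge\rho\|\xi-\xi_1-\xi_2\|_{H^1}^2\ge\frac\rho2d^2-\rho\|\xi_1\|_{H^1}^2 .
\]
As $\cL:H^1\to H^{-1}$ is bounded, $\langle\cL\xi,\xi\rangle\ge\frac\rho4d^2-C(h^2+d^4)$. The lemma now follows from Taylor's formula $\cE(u)-\cE(\eta)=\frac12\langle\cL\xi,\xi\rangle+o(d^2)$.
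\end{proof}

\subsubsection{The distance to the orbit}

\begin{proposition}\label{pr:distance}
There is $K\ge1$ such that $h^2+d(t)^2\le Kh^2e^{Kht}$ for $0\le t\le T:=|\log h|/(4Kh)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:frame} and (\ref{eq:Lzeta}), $d(0)=O(h)$ and $\cE(u(0))-\cE(\eta)=O(h^2)$. Suppose that $d\le\delta$ on $[0,t]$. Integrate (\ref{eq:dE}), using Lemma \ref{lm:current} with $G=h\nabla V(t',\cdot+ha)$ at time $t'$, and apply Lemma \ref{lm:lower}. For a constant $K\ge1$ we obtain
\[
h^2+d(t)^2\le Kh^2+Kh\int_0^t(h^2+d^2)\,dt' .
\]
Gronwall's inequality gives the stated bound. For $t\le T$ this bound is at most $Kh^{7/4}<\delta^2$, so by continuity $d$ cannot reach $\delta$ on $[0,T]$.
\end{proof}

From now on $0\le t\le T$ and $\ell=\ell(t)=he^{Kht}$. Thus
\begin{equation}\label{eq:ell}
h\le\ell\le h^{3/4},\qquad h^2+d^2\le Kh\ell,\qquad\int_0^t(h^2+d^2)\,dt'\le\ell .
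\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

\noindent\emph{Step 1. The position.}
Fix $k\in\{1,\dots,N\}$, and let
\[
g(x)=h^{-1}\tanh(hx_k),\qquad b(t)=\int g|u|^2 .
\]
Then $|g|\le h^{-1}$, $|\nabla g|\le1$ and $|\nabla^2g|\le h$. For arbitrary $y\in\bbR^N$ and $\xi\in L^2$,
\begin{equation}\label{eq:moment}
\Big|\int\big(g(x+y)-g(y)\big)|\eta+\xi|^2dx\Big|\le C\big(h+\|\xi\|_2+h^{-1}\|\xi\|_2^2\big).
\end{equation}
The three terms come from $\eta^2$, $2\eta\Re\xi$ and $|\xi|^2$. For the first we used Taylor's formula and $\int x\eta^2=0$.

With $y=0$ and $\xi=u(0)-\eta$, inequality (\ref{eq:moment}) gives $b(0)=O(h)$. By (\ref{eq:dg}) and Lemma \ref{lm:current}, $\partial_tb=O(h^2+d^2)$, so $b=O(\ell)$ by (\ref{eq:ell}). On the other hand, with $y$ and $\xi$ from (\ref{eq:nearest}), inequalities (\ref{eq:moment}) and (\ref{eq:ell}) give $b=Mg(y)+O(\ell)$. Hence $\tanh(hy_k)=O(h\ell)$. Since $h\ell$ is small, $y_k=O(\ell)$. As $\nabla\eta\in H^1$ and $d=O(\ell)$, we conclude that
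\begin{equation}\label{eq:centered}
\|u-e^{i\theta}\eta\|_{H^1}\le d+C|y|=O(\ell).
\end{equation}

\medskip
\noindent\emph{Step 2. Newton's equation.}
By (\ref{eq:mom}),
\[
\partial_tv+2\nabla V_h(t,a)=-\frac2M\int\big(\nabla V_h(t,x+a)-\nabla V_h(t,a)\big)|u|^2dx .
\]
The bracket is at most $C\min(h^2|x|,h)$, and $|u|^2\le2\eta^2+2|u-e^{i\theta}\eta|^2$. So the right side is $O(h^2+h\ell^2)=O(h^2)$. This completes the proof of (\ref{eq:ODE}).

\medskip
\noindent\emph{Step 3. The phase.}
Insert $\psi=T_{av\gamma}u$ into (\ref{eq:NLS}). By (A3) and (\ref{eq:param}),
\begin{equation}\label{eq:u}
i\partial_tu=\cE'(u)+(\nu+\cR)u,\qquad \cR=V_h(t,x+a)-V_h(t,a)+\tfrac12\partial_tv\cdot x .
\end{equation}
By Step 2 and Taylor's formula, $|\cR|\le Ch^2(1+|x|^2)$. Thus $\|\cR\zeta\|_2=O(h^2)$ by (A4). Let
\[
z(t)=\int u\zeta=\int\psi\,\overline{T_{av\gamma}\zeta}.
\]
The function $t\mapsto T_{av\gamma}\zeta$ is continuous in $H^1$ and $C^1$ in $L^2$. So $z$ is $C^1$, and its derivative is obtained by integrating (\ref{eq:u}) against $\zeta$.

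By (\ref{eq:centered}), $z=\kappa e^{i\theta}+O(\ell)$, and by Lemma \ref{lm:frame}, $z(0)=\kappa+O(h)$. Hence $z$ does not vanish and has a $C^1$ argument $\vartheta$ with $\vartheta(0)=O(h)$. Moreover $|z|=\kappa+O(\ell)$ and $e^{i\vartheta}=e^{i\theta}+O(\ell)$, so that
\[
u=e^{i\vartheta}(\eta+\omega),\qquad\|\omega\|_{H^1}=O(\ell).
\]
Taking the real part of $e^{-i\vartheta}i\partial_tz$, we find
\begin{equation}\label{eq:phase}
-|z|\,\partial_t\vartheta=\langle\cE'(\eta+\omega),\zeta\rangle+\nu|z|+O(h^2).
\end{equation}
Since $F$ is $C^3$,
\begin{equation}\label{eq:Taylor}
\langle\cE'(\eta+\omega),\zeta\rangle=\langle\cL\omega,\zeta\rangle+O(\ell^2).
\end{equation}
By (\ref{eq:Lzeta}) and the identity $\|\eta+\omega\|_2^2=M$,
\[
\langle\cL\omega,\zeta\rangle=-\langle\omega,\eta\rangle=-\kappa\nu+\tfrac12\|\omega\|_2^2 .
\]
Also $\nu|z|=\kappa\nu+O(h\ell)$. The terms $\kappa\nu$ therefore cancel in (\ref{eq:phase}), and $\partial_t\vartheta=O(\ell^2)$. Integration gives $\vartheta=O(he^{2Kht})$. Finally,
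\[
w=u-\eta_\mu=(e^{i\vartheta}-1)\eta+e^{i\vartheta}\omega+(\eta-\eta_\mu).
\]
In $H^1$ the three terms are $O(he^{2Kht})$, $O(\ell)$ and $O(h)$. This proves (\ref{eq:w}), and with it the theorem.\qed

\section{Two complements}\label{sec:compl}

\subsection{Power nonlinearities}

\begin{proof}[Proof of Theorem \ref{th:power}]
The ground states $\eta_\mu(x)=\mu^{1/s}\eta_1(\sqrt\mu\,x)$ decay exponentially, minimize $H$ at fixed mass, and satisfy (A4)--(A6); see \cite{BL,CL,Kw,We1}. By scaling, all constants in Section \ref{sec:proof} are uniform for $\mu_0\in I_0$. If $s>1$, then (A1) holds, and we apply Theorem \ref{th:main} with $\epsilon=\frac12$.

If $s\le1$, then (A1) holds except for the requirements on the third derivative of $F$. Proposition \ref{pr:coercive} remains true by Remark \ref{rm:coercive}, and our proof used the third derivative only in (\ref{eq:Taylor}). To recover that estimate, note the pointwise bound
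\[
|f(\eta+\omega)-f(\eta)-f'(\eta)\omega|\le C\eta^{s-1}|\omega|^2 .
\]
Where $|\omega|\le\eta/2$ this is Taylor's formula, and elsewhere every term on the left is $O(|\omega|^{1+s})$. Harnack's inequality and the interior gradient estimate for (\ref{eq:profile}) give $|\nabla\eta|\le C\eta$. Hence $|\zeta|\le C(1+|x|)\eta$, the function $\eta^{s-1}\zeta$ is bounded, and (\ref{eq:Taylor}) follows.
\end{proof}

\subsection{The bound on the second derivatives of the potential}\label{sec:example}

We justify the claim made in Remark \ref{rm:assumptions}. Take $N=1$, $f(\psi)=|\psi|^2\psi$, $\psi_0=\eta_1$ and
\[
V(t,x)=\frac{\chi((1+t^2)x)}{1+t^2},\qquad 0\le\chi\in C_c^\infty((1,2)),\quad\chi\not\equiv0 .
\]
All of (A2) holds except the uniform bound on $\partial_x^2V$. Suppose that, for some $\epsilon\in(0,1)$ and all small $h$, (\ref{eq:decomp}) holds on $[0,h^{-1/2}]$ with $\|w\|_{H^1}=O(h^{1-\epsilon/2})$ and with errors $O(h^{2-\epsilon})$ in (\ref{eq:ODE}).

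As $h\to0$, conservation of mass gives $\mu=1+o(1)$, and so $P(\psi)=\frac12Mv+o(h^{1/2})$. Initially $a=o(1)$ and $v=o(h^{1/2})$. On our time interval $\partial_xV_h(t,a)$ vanishes as long as $|a|\le\frac12$. Hence $a=o(1)$ and $v=o(h^{1/2})$ throughout. It follows that $P(\psi)=o(h^{1/2})$ and that $|\psi|^2\to\eta_1^2$ in $L^1$, uniformly in $t$. But then (\ref{eq:mom}) gives
\begin{align*}
h^{-1/2}P(\psi(h^{-1/2}))\ \longrightarrow\ &-\int_0^1\!\!\int\chi'(\tau^2x)\,\eta_1^2\,dx\,d\tau\\
&=\int_0^1\!\!\int\tau^{-2}\chi(\tau^2x)\,(\eta_1^2)'\,dx\,d\tau<0,
\end{align*}
which is a contradiction.

\section{Appendix}

\noindent\textbf{The balance laws of Section \ref{sec:WP}.}
As in \cite{Oz,FM}, we argue directly with the given $H^1$ solution.

\medskip
\noindent\emph{Proof of (\ref{eq:mass}).}
Since $\psi$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, the left side equals $\int\partial_tg|\psi|^2+2\langle\partial_t\psi,g\psi\rangle$. The functions $g$, $V_h$ and $f(\psi)\bar\psi$ are real. Hence $\langle\partial_t\psi,g\psi\rangle=\langle i\Delta\psi,g\psi\rangle=\int\nabla g\cdot J(\psi)$.

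\medskip
\noindent\emph{Proof of (\ref{eq:mom}) and (\ref{eq:energy}).}
We run Noether's argument with finite differences. Fix $T$ inside the interval of existence, and a coordinate vector $e$ of $\bbR_t\times\bbR^N_x$, with time component $e_0\in\{0,1\}$. For small $s>0$, the translate $\tilde\psi=\psi(\cdot+se)$ solves the equation with potential $\tilde V=V_h(\cdot+se)$. Put $\phi=\tilde\psi-\psi$. Then
\[
\|\phi(0)\|_2^2\le\|\phi(0)\|_{H^1}\|\phi(0)\|_{H^{-1}}=o(s),\qquad\|\tilde V-V_h\|_\infty=O(s).
\]
By (\ref{eq:stab}), $\|\phi\|_{S([0,T])}^2=o(s)$. The two equations give
\[
\partial_t\langle i\psi,\phi\rangle=\partial_t\langle i\psi,\tilde\psi\rangle=\langle(V_h-\tilde V)\psi,\tilde\psi\rangle+\langle f(\tilde\psi),\psi\rangle-\langle f(\psi),\tilde\psi\rangle .
\]
With $B(u)=\langle f(u),u\rangle-2F(u)$, the last two terms add up to
\[
B(\tilde\psi)-B(\psi)+\int_0^1\big\langle2f(\psi+\tau\phi)-f(\psi)-f(\tilde\psi),\phi\big\rangle\,d\tau .
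\]
By (A1) the integral is $O(\sum_j\|\phi\|_{r_j}^2)$. Since $q_j>2$, its integral over $[0,T]$ is $o(s)$. Now integrate over $[0,T]$, divide by $s$, and let $s\to0$. The functional $B$ is continuous on $H^1$ and invariant under spatial translations, so
\[
\Big[\langle i\psi,\partial_e\psi\rangle-e_0B(\psi)\Big]_{t=0}^{t=T}=-\int_0^T\!\!\int\partial_eV_h\,|\psi|^2\,dx\,dt .
\]
For spatial $e$, the bracket is a component of $P(\psi)$. For temporal $e$, it equals $-2H(\psi)-\int V_h|\psi|^2$ by (\ref{eq:NLS}). The inner integral on the right is continuous in $t$, and (\ref{eq:mom}) and (\ref{eq:energy}) follow.

\end{document}
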